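# When Time-Dependent Dephasing Assists Quantum Transport: Exact Criteria and Optimal Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a seven-site chain have suggested that time-dependent dephasing, Markovian or not, raises the exciton current only when the extraction site breaks inversion symmetry. Is this a general law? How large can the gain be? We answer both questions analytically for chains of any length. The law holds for passive dephasing, which comprises non-negative rates and classical noise with arbitrary memory. In the symmetric configuration, such noise never raises the current, whatever the parameters. In every non-symmetric configuration with weak injection and extraction, it can raise the current by a factor bounded away from one independently of the length, and we find the optimum. Beyond passive dephasing the law fails. A weak sinusoidal rate generates a completely positive evolution and raises the mean current of the symmetric chain. Finally, we bound the current for all pure-dephasing environments and show that identical local environments with memory approach the bound. For weak and equal injection and extraction rates, the optimal gain in the symmetric chain of $N$ sites is $2N/(N+1)$.

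## I. Introduction

Phase noise can make a quantum network a better conductor [1, 2]. In ordered chains, this depends on where excitations enter and leave. For a single excitation and constant rates, Plenio and Huelga found no gain in end-to-end transfer [1], while Kassal and Aspuru-Guzik found gains for other positions of the trap [3]. Zerah-Harush and Dubi related the effect in stationary transport to broken inversion symmetry, and conjectured that their picture survives beyond the Markovian limit [4].

Moreira, Marques and Semião [5] examined this question with time-dependent rates that may turn negative. Their numerical study of a seven-site spin chain found non-Markovian assistance only in the non-symmetric configuration. More recent work optimizes site-dependent rates for other energy landscapes, such as ramps [6].

Exact results cover narrower settings. The symmetric chain is solvable for a constant uniform rate [7, 8]. Walschaers, Buchleitner and Fannes bounded the stationary current of free fermions and showed that suitable Hamiltonians saturate the bound at weak coupling [9]. They left open the effect of interactions and dephasing.

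Here we treat the model of Ref. [5] for every length $N$. Let $a$ and $b$ be the injection and extraction rates and $\lambda$ the hopping amplitude. Three currents, $J_0<J_*<J_{\max}$, organize the results:

$$
\frac1{J_*}=\frac1a+\frac1b,\qquad \frac1{J_0}=\frac1{J_*}+\frac{a+b}{4\lambda^2},\qquad J_{\max}=ab\,\frac{a^N-b^N}{a^{N+1}-b^{N+1}}. \tag{1}
$$

For $a=b$ the last expression means $aN/(N+1)$.

- $J_*$ is the bound of Ref. [9] for one source and one drain. We extend it to spins, interactions and passive dephasing (Theorem 1). At weak contacts, dephased chains reach it, whereas coherent non-symmetric chains miss it by a finite fraction (Theorem 2).
- $J_0$ is the current of the coherent symmetric chain. No passive dephasing of that chain exceeds it (Theorem 3), but the sinusoidal rate of Ref. [5] does at small amplitude (Theorem 4).
- $J_{\max}$ bounds the current for every pure-dephasing environment (Theorem 5). It is approached in the symmetric configuration (Theorem 6).

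Section II sets out the classes of dephasing, and Section III the transport model. Section IV treats the two configurations and the general bound. Section V turns to controlled environments, and Section VI concludes.

## II. Characterizing Time-Dependent Dephasing

Write $\hat n_i=\sigma_i^+\sigma_i^-$ and $\mathcal D_L\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The symbol $\|\cdot\|$ denotes the Hilbert–Schmidt norm. Consider the generator

$$
\mathcal L_{\rm deph}\rho=\sum_i\frac{\gamma_i(t)}2(\sigma_i^z\rho\sigma_i^z-\rho)-i\sum_i\xi_i(t)[\hat n_i,\rho]. \tag{2}
$$

We distinguish three situations.

*Passive dephasing.* The rates $\gamma_i(t)\ge0$ and the fields $\xi_i(t)$ are locally bounded. They may be random, with any correlations in space and time, but they do not respond to the chain. The noise-averaged evolution can be non-Markovian. For example, a field drawn uniformly from $[-w,w]$ and held for a time $\tau$ multiplies the coherence of an isolated site by $\sin(wt)/(wt)$, which revives if $w\tau>\pi$.

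*Signed rates.* There are no fields, and $\gamma_i(t)=\gamma(t)$ is negative at some times. This is non-Markovianity in the sense of Ref. [10], as used in Ref. [5]. The familiar condition $\int_0^t\gamma\ge0$ ensures complete positivity when dephasing commutes with the rest of the generator. Hopping destroys this commutation, so we will prove complete positivity directly.

*General pure dephasing.* The environment is arbitrary, but every operation coupling it to the chain commutes with all $\sigma_i^z$. It may store information about the chain and act on it later.

We will need a refinement of the usual entropy-production argument [11]. For a state $\rho=\sum_nr_n|n\rangle\langle n|$, define

$$
s_L(\rho)=\sum_{m,n}|L_{mn}|^2\,r_n\ln\frac{r_n}{r_m},
$$

where terms with $|L_{mn}|^2r_n=0$ are omitted. For $\rho>0$ this equals $-\mathrm{Tr}[(\mathcal D_L\rho)\ln\rho]$, the rate at which $\mathcal D_L$ changes the entropy.

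**Lemma 1.** *If $A=\langle L^\dagger L\rangle$ and $B=\langle LL^\dagger\rangle$ are positive, then*

$$
s_L(\rho)\ge A\ln\frac AB+\Big\|L\rho^{1/2}-\sqrt{A/B}\,\rho^{1/2}L\Big\|^2. \tag{3}
$$

*Proof.* The numbers $x_{mn}=|L_{mn}|^2r_n/A$ and $y_{mn}=|L_{mn}|^2r_m/B$ are probability distributions, and $s_L=A\ln(A/B)+A\sum x\ln(x/y)$. From $\ln u\le u-1$ we get $\sum x\ln(x/y)\ge2-2\sum\sqrt{xy}=\sum(\sqrt x-\sqrt y)^2$. Multiplied by $A$, the last sum is the squared norm in Eq. (3). ∎

## III. The Model

The chain has $N\ge2$ sites and evolves according to

$$
H=\frac\omega2\sum_{i=1}^N\sigma_i^z+\lambda\sum_{i=1}^{N-1}(\sigma_i^+\sigma_{i+1}^-+\mathrm{h.c.}),\qquad
\dot\rho=-i[H,\rho]+\mathcal L_{\rm deph}\rho+a\mathcal D_{\sigma_1^+}\rho+b\mathcal D_{\sigma_k^-}\rho, \tag{4}
$$

with $\lambda,a,b>0$. We call the last two terms the contacts. The configuration is *symmetric* if $k=N$ and *non-symmetric* if $1<k<N$. The *weak-contact limit* is $a,b\to0$ at fixed $a/b$, $\lambda$ and $N$.

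With time-dependent noise the state need not become stationary. An overline therefore denotes the long-time average, taken also over the noise. If such a limit does not exist, our statements hold along any sequence of times on which the averages converge. With $n_i=\langle\hat n_i\rangle$, the balance of $\hat N=\sum_i\hat n_i$ gives the current

$$
J=b\,\overline{n_k}=a(1-\overline{n_1}),\qquad\text{so that}\qquad \overline{n_1}-\overline{n_k}=1-J/J_*. \tag{5}
$$

Dephasing *assists* transport if $J$ exceeds its value without dephasing. The initial state is arbitrary throughout.

Introduce the Jordan–Wigner fermions $c_j=\prod_{l<j}(1-2\hat n_l)\,\sigma_j^-$ and the matrix $C_{ij}=\langle c_j^\dagger c_i\rangle$, which satisfies $0\le C\le1$. Let $h$ be the hopping matrix, with $h_{i,i\pm1}=\lambda$. Put $\xi=\mathrm{diag}(\xi_i)$ and $K=aP_1+bP_k$, where $P_i$ projects on site $i$. For $k=N$, no contact lies inside the string of any $c_j^\dagger c_i$, and Eq. (4) gives the closed equation

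$$
\dot C_{ij}=\Big(-i[h+\xi,C]-\tfrac12\{K,C\}+aP_1\Big)_{ij}-(\gamma_i+\gamma_j)(1-\delta_{ij})C_{ij}. \tag{6}
$$

For $k<N$ the contact terms involve four-point functions, and the other terms are unchanged. In both cases the bond currents $j_i=2\lambda\,\mathrm{Im}\,C_{i,i+1}$ obey the continuity equation. Hence $\overline{j_i}=J$ for $i<k$ and $\overline{j_i}=0$ for $i\ge k$. The map $\mathcal MX=-i[h,X]-\frac12\{K,X\}$ generates exponential decay, because no eigenvector of $h$ vanishes on site 1.

Our benchmark is the symmetric chain with a constant uniform rate $g\ge0$ and no fields [7, 8]. Substitution in Eq. (6) shows that its stationary matrix $C^{(g)}$ is tridiagonal, with

$$
C^{(g)}_{i,i+1}=\frac{iJ_g}{2\lambda},\qquad n^{(g)}_i-n^{(g)}_{i+1}=\frac{J_g}{4\lambda^2}\,(4g+a\delta_{i,1}+b\delta_{i,N-1}),\qquad \frac1{J_g}=\frac1{J_0}+\frac{(N-1)g}{\lambda^2}. \tag{7}
$$

Its full generator $\mathcal L_g$ has the following property, which we obtain by the standard Kraus-span method [12].

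**Lemma 2.** *For each $t_0>0$ there is $\mu>0$ such that $e^{t\mathcal L_g}-\mu\,\mathrm{Tr}(\cdot)\mathbb 1$ is completely positive for all $t\ge t_0$. In particular, $e^{t\mathcal L_g}$ decays exponentially on traceless operators.*

*Proof.* Let $L_\alpha$ be the jump operators, $G=-iH-\frac12\sum L_\alpha^\dagger L_\alpha$, and $L_\alpha(s)=e^{-sG}L_\alpha e^{sG}$. The Dyson expansion of $e^{t_0\mathcal L_g}$ has Kraus operators $e^{t_0G}L_{\alpha_n}(s_n)\cdots L_{\alpha_1}(s_1)$ with $0\le s_1\le\dots\le s_n\le t_0$. By analyticity, their span is unchanged if the $s_l$ range over all reals. It is thus $e^{t_0G}\mathcal A$, where $\mathcal A$ is the unital algebra generated by the $L_\alpha(s)$.

Now $\sigma_1^+=c_1^\dagger$ and $\sigma_N^-=\Pi c_N$, where $\Pi=(-1)^{\hat N}$. Up to a constant, $G$ is quadratic in the fermions, with a tridiagonal matrix whose off-diagonal entries are nonzero. Repeated commutators with $G$ therefore show that $\mathcal A$ contains every $c_j^\dagger$ and every $\Pi c_j$. It then contains $[\Pi c_j,c_j^\dagger]=\Pi$ and every $c_j$, so it is the full matrix algebra.

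The Choi matrix of $e^{t_0\mathcal L_g}$ is consequently positive definite, which is the claim at $t_0$. Composing on the right with the channel $e^{(t-t_0)\mathcal L_g}$ gives it for $t\ge t_0$. On traceless operators, $e^{t_0\mathcal L_g}$ contracts the trace norm by the factor $1-2^N\mu$. ∎

## IV. Time-Dependent Dephasing-Assisted Transport

### A. Non-Symmetric Configuration

An interior spin drain does not give a free-fermion model, so the bound of Ref. [9] does not apply directly. We first show that it remains true.

**Theorem 1.** *For every $k$ and every passive dephasing, $J\le J_*$. The same holds for any time-dependent Hamiltonian on the chain and a finite-dimensional ancilla, with any additional Hermitian jump operators at non-negative rates, provided all these operators commute with $\hat N$.*

*Proof.* A positive definite initial state stays positive definite at finite times. Hamiltonian terms conserve the entropy $S$. By Lemma 1 with $A=B$, Hermitian jumps cannot decrease it. Applying Lemma 1 to the contacts gives

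$$
\dot S\ge a\,\phi(1-n_1)+b\,\phi(n_k),\qquad \phi(x)=x\ln\frac x{1-x}.
$$

Average over the noise and over $[0,T]$. The left side is at most $(\ln d)/T$, where $d$ is the dimension. Since $\phi$ is convex, we may move the averages inside it. The resulting inequality extends to all initial states by approximation. Letting $T\to\infty$ and using Eq. (5), we find

$$
0\ge J\ln\frac{J^2}{(a-J)(b-J)},
$$

and hence $(a+b)J\le ab$. ∎

**Theorem 2.** *Let $1<k<N$ and take the weak-contact limit.*

*(i) Without dephasing, $\limsup J/J_*\le1-c$, where $c>0$ depends only on $a/b$ and not on $N$ or $k$.*

*(ii) One has $J/J_*\to1$ under either of the following passive dephasings:*

- *(A) a continuous periodic uniform rate $\gamma(t)\ge0$, not identically zero, together with arbitrary uniformly bounded fields;*
- *(B) zero rates, and fields drawn independently and uniformly from $[-w,w]$ at times $0,\tau,2\tau,\dots$, for any $w,\tau>0$.*

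*Proof of (i).* The idea is that a current close to $J_*$ forces weak correlations, which are incompatible with the balance of a conserved charge.

Scale both contact rates by $\varepsilon$. The time-averaged state $\rho_\varepsilon$ is stationary, so any limit point $\rho$ as $\varepsilon\to0$ satisfies

$$
[H,\rho]=0,\qquad \mathrm{Tr}\big[O\,(a\mathcal D_{\sigma_1^+}+b\mathcal D_{\sigma_k^-})\rho\big]=0\quad\text{whenever }[O,H]=0. \tag{8}
$$

In this state write $J=bn_k=a(1-n_1)=(1-\delta)J_*$. Theorem 1 gives $\delta\ge0$, and we may assume $\delta\le1/2$. All implied constants below depend only on $a/b$.

*Step 1: entropy balance.* Take $O=\ln(\rho+\eta)$ in Eq. (8) and let $\eta\downarrow0$. Any term with $r_n>0=r_m$ and $L_{mn}\neq0$ would diverge, always with the same sign, so none occurs. Thus $a\,s_{\sigma_1^+}+b\,s_{\sigma_k^-}=0$. Define

$$
z=\frac{a-J}J\ge\frac ab,\qquad Y(F)=F\rho^{1/2}-z^{-1/2}\rho^{1/2}F.
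$$

Lemma 1 and the identity $(a-J)(b-J)=J^2+ab\delta$ give

$$
a\|Y(c_1^\dagger)\|^2\le J\ln(1+ab\delta/J^2)\le ab\delta/J.
$$

Therefore $\|Y(c_1^\dagger)\|^2=O(\delta)$.

*Step 2: extension to all sites.* Expand $c_j^\dagger=\sqrt{2/(N+1)}\sum_m\sin(j\theta_m)\,d_m^\dagger$, with $\theta_m=\pi m/(N+1)$. Since $\rho$ commutes with $H$, the operators $Y(d_m^\dagger)$ belong to distinct eigenvalues $\omega+2\lambda\cos\theta_m$ of $[H,\cdot]$. They are therefore orthogonal, and

$$
\|Y(c_j^\dagger)\|^2=\frac2{N+1}\sum_m\sin^2(j\theta_m)\,\|Y(d_m^\dagger)\|^2.
$$

Each $\|Y(d_m^\dagger)\|$ is at most $1+\sqrt{b/a}$. For any $u>0$, at most $(N+1)u$ modes have $\sin\theta_m<u$. Hence

$$
\|Y(c_j^\dagger)\|^2\le u^{-2}\|Y(c_1^\dagger)\|^2+2u\big(1+\sqrt{b/a}\big)^2.
$$

Optimizing over $u$ gives $\|Y(c_j^\dagger)\|=O(\delta^{1/6})$ for all $j$.

*Step 3: correlations.* For any operator $F$, cyclicity of the trace gives

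$$
\langle c_j^\dagger F\rangle-z\langle Fc_j^\dagger\rangle=-\sqrt z\,\mathrm{Tr}[Y(c_j^\dagger)F\rho^{1/2}]-z\,\mathrm{Tr}[\rho^{1/2}F\,Y(c_j^\dagger)].
$$

If $F$ anticommutes with $c_j^\dagger$ and has operator norm at most one, it follows that

$$
|\langle c_j^\dagger F\rangle|\le\frac{\sqrt z+z}{1+z}\,\|Y(c_j^\dagger)\|=O(\delta^{1/6}). \tag{9}
$$

*Step 4: a conserved charge.* Let $W_j=c_j^\dagger c_{j+2}=\sigma_j^+(1-2\hat n_{j+1})\sigma_{j+2}^-$, set to zero if an index is out of range. The operator

$$
\lambda^{-2}\sum_{i,j}(h^2)_{ij}c_i^\dagger c_j=2\hat N-\hat n_1-\hat n_N+\sum_j(W_j+W_j^\dagger)
$$

commutes with $H$. It gives weight 1 to the injection site and, since $1<k<N$, weight 2 to the extraction site. For this operator Eq. (8) reads

$$
0=J-2J-\mathrm{Re}\,\big\langle aW_1+bW_{k-2}+bW_k+4b\,\hat n_kW_{k-1}\big\rangle.
$$

Each of the four expectation values has the form (9). Thus $J_*/2\le J\le(a+6b)\,O(\delta^{1/6})$, which bounds $\delta$ below by a positive function of $a/b$. ∎

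*Proof of (ii).* The contacts contribute at most $2(a+b)$ to each $|\dot C_{ij}|$. Suppose that, without contacts, one period of the evolution contracts traceless Hermitian matrices by a fixed factor smaller than one. Summing a geometric series then shows that the traceless part of the noise-averaged $C$ is $O(a+b)$ at long times. Equation (5) gives $J/J_*=1-O(a+b)$. It remains to prove the contraction.

In case (A), let $X^\perp$ be the off-diagonal part of $X$. The contact-free evolution satisfies $\frac d{dt}\|X\|^2=-4\gamma\|X^\perp\|^2$. If the norm is preserved over a period, $X$ is diagonal on an interval where $\gamma>0$. The $(i,i+1)$ entries of the equation of motion then force all diagonal entries to agree, so a traceless $X$ vanishes. The contraction is uniform in the fields, because the propagator depends continuously on them in the weak-* topology, in which balls of $L^\infty$ are compact.

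In case (B), the one-period map is $X\mapsto\mathbb E[U_\xi XU_\xi^\dagger]$, with $U_\xi=e^{-i(h+\xi)\tau}$. If it preserves $\|X\|$, strict convexity makes $U_\xi XU_\xi^\dagger$ constant on the cube $[-w,w]^N$. By analyticity it is constant for all real $\xi$.

For $\xi_j=(2\pi jl+\varphi_j)/\tau$ and integers $l\to\infty$, we have $U_\xi\to\mathrm{diag}(e^{-i\varphi_j})$. The phases are arbitrary, so $X$ is diagonal and commutes with every $U_\xi$. For distinct phases and large $l$, $U_\xi$ has simple spectrum, so $X$ commutes with $h+\xi$ and hence with $h$. A traceless diagonal matrix commuting with $h$ is zero. ∎

Dephasing thus assists transport in every non-symmetric chain with sufficiently weak contacts. Both noises are asymptotically optimal among passive ones. Case (B) includes non-Markovian noise with arbitrarily long memory.

### B. Symmetric Configuration

Here no restriction on the contact rates is needed.

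**Theorem 3.** *For $k=N$, all $N,\lambda,a,b$, and every passive dephasing, $J\le J_0$. For a bounded uniform rate with positive mean, the inequality is strict.*

*Proof.* The commutator in Eq. (6), which contains all the fields, conserves $\mathrm{Tr}\,C^2$. Therefore

$$
\frac12\frac d{dt}\mathrm{Tr}\,C^2=an_1-a\sum_j|C_{1j}|^2-b\sum_j|C_{kj}|^2-\sum_{i\ne j}(\gamma_i+\gamma_j)|C_{ij}|^2.
$$

The left side averages to zero. Write $\mathrm{Var}\,n=\overline{n^2}-\overline n^{\,2}$. By Eq. (5), $a\overline{n_1}(1-\overline{n_1})-b\,\overline{n_k}^{\,2}=J(1-J/J_*)$. Subtracting $(a+b)J^2/(4\lambda^2)$ from both sides of the averaged equation gives the exact identity

$$
\begin{aligned}
J\Big(1-\frac J{J_0}\Big)={}&a\,\mathrm{Var}\,n_1+b\,\mathrm{Var}\,n_k+\sum_{i\ne j}\overline{(\gamma_i+\gamma_j)|C_{ij}|^2}\\
&+a\Big[\sum_{j\ne1}\overline{|C_{1j}|^2}-\frac{J^2}{4\lambda^2}\Big]+b\Big[\sum_{j\ne k}\overline{|C_{kj}|^2}-\frac{J^2}{4\lambda^2}\Big].
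\end{aligned} \tag{10}
$$

Both brackets are non-negative, because $\mathrm{Im}\,\overline{C_{12}}=\mathrm{Im}\,\overline{C_{k-1,k}}=J/(2\lambda)$. Hence $J\le J_0$.

If $J=J_0$, the first bracket vanishes, so $C_{12}=iJ_0/(2\lambda)$ in mean square. For a bounded uniform rate, the dephasing sum is then at least $\overline\gamma J_0^2/\lambda^2$. This forces $\overline\gamma=0$. ∎

The same identity settles all parameter values for a fermionic drain.

**Corollary.** *Replace the jump operator $\sigma_k^-$ by $c_k$. Then, for all $N,\lambda,a,b$, the supremum of $J$ over passive dephasings is $J_0$. Passive dephasing can assist transport if and only if $k<N$.*

*Proof.* Equations (6) and (10) now hold for every $k$, so $J\le J_0$. Let $k<N$, and suppose that a stationary solution without dephasing has $J=J_0$. Equation (10) gives $C_{12}=iJ_0/(2\lambda)$ and $C_{1j}=0$ for $j\ge3$. By induction on $i$, the entries $(i,j)$ of Eq. (6) with $j\ge i+2$ reduce to $C_{i+1,j}=C_{i,j-1}$. So $C$ is tridiagonal and $j_k=J_0$, which contradicts $j_k=0$.

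Now dephase only site $k+1$, at a constant rate $\gamma$. Stationarity gives $C_{i,k+1}=O(1/\gamma)$ for $i\le k$. The upper-left $k\times k$ block then obeys the equation of a coherent symmetric chain, up to $O(1/\gamma)$. Since $\mathcal M$ is invertible for that chain, $J\to J_0$ as $\gamma\to\infty$. ∎

We now turn to modulated rates, including negative ones.

**Theorem 4.** *Let $k=N$, with no fields and a continuous periodic uniform rate $\gamma(t)$ of mean $g$.*

*(i) If $\gamma(t)\ge0$, then $J_g\le J\le J_0$.*

*(ii) Let $\gamma(t)=\Gamma\sin\nu t$. For all $N,\lambda,a,b$ and $\nu>0$, there is $\Gamma_0>0$ such that, for $0<\Gamma<\Gamma_0$, the evolution from time $0$ is completely positive at all times and $J>J_0$.*

*Proof.* Let $I=\sum_ij_i$. When we sum the $(i,i+1)$ entries of Eq. (6), the second-neighbour terms cancel:

$$
\dot I=2\lambda^2(n_1-n_N)-\tfrac12(aj_1+bj_{N-1})-2\gamma I.
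$$

Averaging gives $\overline{\gamma I}=\lambda^2(1-J/J_0)$. Since $\overline I=(N-1)J$, Eq. (7) yields $\overline{(\gamma-g)I}=\lambda^2(1-J/J_g)$.

The deviation $X=C-C^{(g)}$ obeys

$$
\dot X=\mathcal MX-2\gamma X^\perp-2(\gamma-g)\,C^{(g)\perp}. \tag{11}
$$

Multiply by $X$, take the trace and average. Using $\mathrm{Tr}[XC^{(g)\perp}]=J_g[I-(N-1)J_g]/(2\lambda^2)$, we obtain

$$
J-J_g=\overline{\mathrm{Tr}(KX^2)}+2\,\overline{\gamma\|X^\perp\|^2}. \tag{12}
$$

This holds for every bounded solution, whatever the sign of $\gamma(t)$. Together with Theorem 3, it proves (i).

In (ii) we have $g=0$. Since $\mathcal M$ generates exponential decay, for small $\Gamma$ the solution of Eq. (11) approaches a periodic one, $X=\Gamma Z+O(\Gamma^2)$. Here $Z$ is the periodic solution of

$$
\dot Z=\mathcal MZ-2\sin(\nu t)\,C^{(0)\perp}.
$$

Equation (12) becomes $J=J_0+\Gamma^2\,\overline{\mathrm{Tr}(KZ^2)}+O(\Gamma^3)$.

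Suppose the non-negative coefficient of $\Gamma^2$ were zero. Then the first row of $Z$ would vanish at all times. The $(1,j)$ entries of its equation would give $Z_{2j}=-\delta_{2j}J_0\lambda^{-2}\sin\nu t$. The $(2,2)$ entry would then read $\dot Z_{22}=-K_{22}Z_{22}$, which a sine cannot satisfy. Hence $J>J_0$ for small $\Gamma$.

It remains to prove that the propagator $\Lambda_t$ is completely positive. For $t\le\pi/\nu$ this holds because the rate is non-negative. For later times, put $\mathcal D=\frac12\sum_i\mathcal D_{\sigma_i^z}$ and write

$$
\Lambda_t-e^{t\mathcal L_0}=\Gamma\int_0^t\sin(\nu s)\,e^{(t-s)\mathcal L_0}\,\mathcal D\Lambda_s\,ds.
$$

The range of $\mathcal D$ consists of traceless operators. By Lemma 2, the right side has norm at most $M\Gamma\sup_{s\le t}\|\Lambda_s\|$, with $M$ independent of $t$. For $M\Gamma<1/2$ it follows that $\Lambda_t-e^{t\mathcal L_0}=O(\Gamma)$ uniformly in $t$. Lemma 2 also bounds the Choi matrix of $e^{t\mathcal L_0}$ below by $\mu\mathbb 1$ for all $t\ge\pi/\nu$. The Choi matrix of $\Lambda_t$ is therefore positive at all these times when $\Gamma$ is small. ∎

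Part (i) shows that, at a given mean, a constant rate is the worst uniform Markovian choice. Part (ii) shows that the conclusion of Ref. [5] for the symmetric configuration fails for the mean current, within its own sinusoidal model. That work reports a decreasing "stationary" current, whereas the asymptotic state is periodic. We have not determined the origin of the discrepancy.

### C. Distribution of Excitations and Efficiency

A general pure-dephasing environment can absorb entropy, so Theorem 1 need not apply. Conservation of $\hat N$ still limits the current.

**Theorem 5.** *For every $k$, all parameters, and every environment whose action conserves $\hat N$, one has $J\le J_{\max}$.*

*Proof.* Let $p_m$ be the time-averaged probability of $m$ excitations. Only the contacts change $m$, so the mean fluxes between $m$ and $m+1$ balance:

$$
F_m:=a\,\overline{\Pr(\hat N=m,\ \hat n_1=0)}=b\,\overline{\Pr(\hat N=m+1,\ \hat n_k=1)}. \tag{13}
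$$

Thus $J=\sum_{m=0}^{N-1}F_m$, with $F_m\le\min(ap_m,\,bp_{m+1})$.

Let $\pi_m\propto(a/b)^m$ be normalized on $\{0,\dots,N\}$, so that $J_{\max}=a(1-\pi_N)$. Define weights by $v_{-1}=1$ and

$$
av_m+b(1-v_{m-1})=J_{\max},\qquad m=0,\dots,N.
$$

Multiply by $\pi_m$ and sum, using $a\pi_m=b\pi_{m+1}$. This gives $v_N=0$. The $v_m$ are iterates of an increasing map, so they form a monotone sequence and lie in $[0,1]$. Hence

$$
J\le\sum_{m=0}^{N-1}\big[v_m\,ap_m+(1-v_m)\,bp_{m+1}\big]=J_{\max}\sum_{m=0}^Np_m=J_{\max}.\qquad∎
$$

The value $J_{\max}$ is the throughput of a single-server queue of capacity $N$ [13]. Reaching it requires keeping the entrance empty and the exit occupied whenever possible.

## V. Example: Controlled Environments

### A. Ising-Coupled Ancillas

The nuclear magnetic resonance scheme discussed in Ref. [5] couples each site to an auxiliary spin through an Ising term. The $z$ component of that spin is conserved, so it acts on the chain as a static random field. The microscopic model is therefore passive. By Theorem 3, it cannot assist the symmetric chain for any length, coupling or ancilla state. With a positive uniform background rate, Theorem 2 shows that it assists every non-symmetric chain at weak contacts.

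These statements concern the exact dynamics of the chain and its ancillas. Inserting the signed rates of an isolated site into Eq. (4) defines a different evolution, because hopping does not commute with the Ising terms.

### B. Identical Local Controllers

We now attach a controller with a clock and a classical memory to each site. It can measure $\sigma_i^z$, apply a field $\xi_i\hat n_i$, and apply the pulse $\sigma_i^z$. These operations leave the populations of an isolated site unchanged, so the controllers form a pure-dephasing environment. They all run the same program and do not communicate, so the environment has no built-in direction.

Using feedback to drive a current is a familiar Maxwell-demon idea [14]. We show that this restricted form of it is already optimal.

**Theorem 6.** *Let $k=N$, and fix $N$, $\lambda$, $a/b$ and $\delta>0$. For all sufficiently weak contacts, there is a program with $J\ge(1-\delta)J_{\max}$.*

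*Proof.* The controllers first learn their positions and then sort the excitations repeatedly.

*Step 1: learning positions.* During $[0,T_0]$, each controller measures its site at independent Poisson times of rate $g>0$. The averaged generator is $\mathcal L_g$. Let $M_i$ count the outcomes "occupied" at site $i$. Its mean is $g\int_0^{T_0}n_i\,dt$, and

$$
\mathbb E[M_i(M_i-1)]=2g^2\int_{0<s<t<T_0}\mathrm{Tr}\big[\hat n_i\,e^{(t-s)\mathcal L_g}(\hat n_i\rho(s)\hat n_i)\big]\,ds\,dt.
$$

By Lemma 2, the variance of $M_i$ is $O(T_0)$, so $M_i/(gT_0)\to n_i^{(g)}$ in probability. By Eq. (7), these $N$ limits are distinct. Each controller adopts the index whose limit is closest to its own count. For large $T_0$, all are correct with probability at least $1-\delta/2$. We condition on this event. The finite initial stage does not affect long-time averages.

*Step 2: selecting a bond.* Apply $\xi_j=j\Delta$ for $j\le i$ and $\xi_j=(j-1)\Delta$ for $j>i$. In the interaction picture, every hopping term except that on bond $(i,i+1)$ oscillates at frequency $\Delta$. Over a fixed time these terms contribute $O(1/\Delta)$. Similarly, $\xi_j=j\Delta$ suppresses all bonds. We call the evolution *ideal* when these errors and the contacts are omitted.

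*Step 3: sorting one bond.* Controller $i$ measures $\hat n_i$, and bond $(i,i+1)$ is selected for a time $\pi/(2\lambda)$. If the outcome was "empty", the controller applies $\sigma_i^z$ halfway through.

On the span of $|10\rangle$ and $|01\rangle$, half of this time produces $U=e^{-i\pi\Sigma/4}$, where $\Sigma$ swaps the two states. An occupied site gives $U^2=-i\Sigma$, so $|10\rangle\mapsto|01\rangle$ up to a phase. An empty site gives $U\sigma_i^zU=\sigma_i^z$, so $|01\rangle$ stays in place. The states $|00\rangle$ and $|11\rangle$ acquire only phases. The ideal step thus moves an excitation to the right whenever it can.

*Step 4: the cycle.* Each cycle starts with a measurement of all sites. Next come $N-1$ sweeps of Step 3 along the chain, taking a total time $\tau_s$. In the ideal evolution this is a bubble sort, which packs all excitations against site $N$. All bonds are then suppressed for a time $\tau_w$.

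Whatever the state at the start of a cycle, the cycle-averaged probability of an unpacked configuration is at most

$$
\eta=\frac{\tau_s}{\tau_s+\tau_w}+O(1/\Delta)+O\big((a+b)(\tau_s+\tau_w)\big).
$$

We make $\eta$ arbitrarily small by choosing $\tau_w$ large, then $\Delta$ large, and then the contacts weak.

In a packed configuration with $m$ excitations, site 1 is empty unless $m=N$, and site $N$ is occupied unless $m=0$. Equation (13) therefore gives $|F_m-ap_m|\le a\eta$ and $|F_m-bp_{m+1}|\le b\eta$. It follows that $p_m=\pi_m+O(\eta)$, so the conditional current is $J_{\max}[1-O(\eta)]$. This exceeds $(1-\delta/2)J_{\max}$ for small $\eta$. The current is non-negative when Step 1 fails, so $J\ge(1-\delta/2)^2J_{\max}\ge(1-\delta)J_{\max}$. ∎

Since $J_0/J_*\to1$ at weak contacts, Theorems 5 and 6 determine the optimal gain of the symmetric chain over all pure-dephasing environments. For $a=b$,

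$$
\lim_{a\to0}\ \sup\frac J{J_0}=\frac{2N}{N+1}. \tag{14}
$$

For a seven-site chain this is a gain of 75%.

## VI. Conclusions

For passive dephasing, we have proved the symmetry criterion suggested in Refs. [4, 5] for chains of every length. Such noise never assists the symmetric chain, however long its memory, and it can assist every non-symmetric chain with weak contacts. With a fermionic drain, the criterion holds for all parameters.

The criterion does not extend to all non-Markovian dephasing. A completely positive evolution with a sinusoidal rate violates it, and identical local environments violate it by the optimal factor (14). The mean current of a symmetric chain is therefore a probe of its environment. A value above $J_0$ rules out every passive noise model. A value above $J_*$ also rules out every finite closed environment that conserves the number of excitations.

Some questions remain. The weak-contact threshold in Theorem 2 is not explicit and may depend on $N$ and on the noise, and we have not settled the interior spin drain at strong contacts. The amplitude $\Gamma_0$ in Theorem 4 is also not explicit, and may be far smaller than the amplitudes plotted in Ref. [5]. Our arguments use conservation of excitations in the bulk, so they do not cover the lossy chains of Refs. [1, 3].
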